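\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{FDR inconsistency of the Benjamini--Hochberg procedure for exact rank and sign tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benjamini--Hochberg procedure is routinely applied to dependent $p$-values. For jointly Gaussian statistics, its false discovery rate (FDR) was recently shown to tend to 0 with the nominal level, uniformly in the number of tests and their correlations. We show that this property, known as FDR consistency, fails for the classical exact tests. With Wilcoxon signed-rank or rank-sum $p$-values computed from iid samples, the FDR can be arbitrarily close to 1 at every level, even if the outcomes are exchangeable, uncorrelated and standard normal. In randomized matched-pair experiments, it can also be arbitrarily close to 1 for the sign, or McNemar, test. For $m$ signed-rank tests in such experiments, the Benjamini--Yekutieli correction $\ln m$ is necessary up to a factor of order $(\ln\ln m)^2$.
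\end{abstract}

\section{Introduction}

When many outcomes are measured on the same units, it is common to compute one $p$-value per outcome and apply the Benjamini--Hochberg (BH) procedure \cite{BH} with no adjustment for dependence. At nominal level $\alpha$, the FDR is at most $\alpha$ if the $p$-values are independent or positively regression dependent. For $m$ arbitrarily dependent $p$-values, it is at most $\alpha H_m$, where $H_m=\sum_{k\le m}1/k$ \cite{BY}. The latter bound can be attained \cite{Hommel,GuoRao}. However, the extremal $p$-values are specified directly instead of being produced by a given test. One may therefore hope that standard tests need no correction that grows with $m$.

Su \cite{Su} made this hope precise. A class of testing problems is \emph{FDR consistent} if the largest FDR of the BH procedure over the class, with $m$ unrestricted, tends to 0 as $\alpha\to0$. The case of jointly Gaussian statistics has been resolved only recently. There the FDR can exceed $\alpha$ \cite{Dobriban}, even by a factor of order $\sqrt{\ln(1/\alpha)}$ \cite{Lei}. Nevertheless, Wei \cite{Wei} proved that it is $O(\alpha\ln(1/\alpha))$ for all dimensions and correlations, and at most $e\alpha$ for two-sided tests when all nulls are true. Under further restrictions, $e$ can be replaced with 1 \cite{Zhang}.

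Much less is known for other statistics. In the absence of positive dependence, the standard results are asymptotic and assume some form of weak dependence \cite{STS,ClarkeHall,LiuShao}. This article asks whether FDR consistency extends to exact distribution-free tests, a question that to our knowledge has not been answered. These tests are the natural next candidates. Their $p$-values carry no approximation error, and their statistics are asymptotically normal linear functions of random signs or permutations. We show that the answer is negative for the two Wilcoxon tests and for the sign test.

Section \ref{sec:iid} deals with iid sampling. It gives a lower bound on the worst-case FDR in terms of what a null sample looks like given that its $p$-value is exponentially small. It follows that, for both Wilcoxon tests, the worst-case FDR is 1 at every level. The same holds for the $z$-test on outcomes that are exactly normal and uncorrelated. Thus joint normality in Wei's theorem cannot be traded for marginal normality and a large sample size.

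Section \ref{sec:rand} deals with randomized matched-pair experiments. For the signed-rank test, it determines the worst-case FDR for all $\alpha$ and all large $m$, up to a factor of order $(\ln\ln m)^2$. It then turns to binary outcomes, to which neither of the earlier constructions applies, and shows that the sign test is not FDR consistent either.

Section \ref{sec:disc} comments on the scope of the results. All proofs are in the Appendix.

\subsection{Assumptions and notation}

There are $n$ units and $m$ outcomes, and $X_{ij}$ is the value of outcome $j$ on unit $i$. The $p$-value $p_j$ is computed from $X_{1j},\ldots,X_{nj}$ alone, as an exact tail probability under the null. Let $p_{(1)}\le\cdots\le p_{(m)}$ be the sorted $p$-values and $\F_m$ their empirical distribution function. The BH procedure makes a rejection if and only if the Simes statistic \cite{Simes}
\begin{equation}\label{eq:simes}
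S=\min_k\frac{m\,p_{(k)}}{k}=\min\left\{\frac{t}{\F_m(t)}:\ \F_m(t)>0\right\}
\end{equation}
is at most $\alpha$. In our constructions all the nulls are true, so $\fdr=P(S\le\alpha)$.

We work with one-sided $p$-values. A two-sided $p$-value is at most twice the one-sided one, so passing to two-sided tests at most doubles $S$. Theorems \ref{thm:iid}, \ref{thm:rank} and \ref{thm:sign} therefore hold for two-sided tests as well.

The standard normal law and its distribution function are both denoted by $\Phi$. The letters $c$ and $C$ stand for positive absolute constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

\section{Testing based on iid samples}\label{sec:iid}

\subsection{Outlines}

In this section the rows $(X_{i1},\ldots,X_{im})$ are iid, and each coordinate has law $\Phi$. For a one-sample test, the units form a single group and we put $e_i=1$ for all $i$. For a two-sample test, $n$ is even and there are two groups of size $n/2$, with $e_i=1$ in the first and $e_i=-1$ in the second. Every outcome is tested with the same function $p=p(X_1,\ldots,X_n)$, which is invariant under permutations within groups. Let $P_0$ be the law under which $X_1,\ldots,X_n$ are iid $\sim\Phi$.

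We let the outcomes be iid given some latent features of the units. For large $m$, $\F_m(t)/t$ is then close to a likelihood ratio, which compares the law of the features given $p\le t$ with their unconditional law. In a Gaussian model, making a statistic more extreme moves the features further along one fixed direction. For the tests considered here, the direction can be made to turn as $t$ decreases. Each new direction gives the BH procedure an independent chance to reject. A similar effect drives Aubrun's lower bound for the maximal function over cubes \cite{Aubrun}.

\subsection{Construction using latent features}

\begin{definition}\label{def:tail}
Let $\gamma>0$. A finite signed measure $\nu$ on $\R$ is a \emph{tail direction at rate $\gamma$} if there are numbers $t_n$ with the following properties.
\begin{enumerate}
\item[1)] $P_0(p\le t_n)=t_n\ge e^{-\gamma n}$ for all large $n$.
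\item[2)] Let $\psi$ be bounded and Lipschitz with $\int\psi\,d\Phi=0$. Under $P_0(\,\cdot\mid p\le t_n)$, the average of $e_i\psi(X_i)$ over each group tends to $\int\psi\,d\nu$ in probability.
\end{enumerate}
\end{definition}

Let $\psi=(\psi_1,\ldots,\psi_N)^\top$ be bounded and Lipschitz with $\int\psi\,d\Phi=0$. Draw $\xi_1,\ldots,\xi_n$ independently and uniformly from $\{-1,1\}^N$. Given these features, draw all the $X_{ij}$ independently, with
\begin{equation}\label{eq:model}
X_{ij}\sim\bigl[1+n^{-1/2}\xi_i^\top\psi(x)\bigr]\,\Phi(dx).
\end{equation}
For large $n$ this is a probability measure. The rows are iid, and their coordinates are exchangeable with law $\Phi$. Any two coordinates have density $1+\psi(x)^\top\psi(x')/n$ with respect to $\Phi\otimes\Phi$. They are thus nearly independent, and they are uncorrelated if $\int x\psi(x)\,\Phi(dx)=0$.

\begin{theorem}\label{thm:criterion}
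Suppose $\nu_1,\ldots,\nu_N$ are tail directions at rate $\gamma$ and that $\nu_1,\ldots,\nu_N$, $\Phi(dx)$, $x\Phi(dx)$ are linearly independent. Given $\alpha\in(0,1)$, there is $\psi$ such that, under \eqref{eq:model}, the outcomes are uncorrelated and, for any $m=m_n\ge e^{2\gamma n}$,
\[
\liminf_{n\to\infty}\fdr\ \ge\ 1-\Phi\Bigl(\sqrt{2\ln(1/\alpha)}\Bigr)^N.
\]
\end{theorem}

Finding tail directions is an instance of the Gibbs conditioning principle (cf.\ \cite{Csiszar}). The cases we need are proved directly in the Appendix.

\begin{prop}\label{prop:tail}
Let $0<\theta<\min(\gamma,1)$. The following are tail directions at rate $\gamma$.
\begin{enumerate}
\item[1)] For the one-sample $z$-test, $\nu_\theta=N(\theta,1)$.
\item[2)] For the signed-rank test and for the rank-sum test,
\[
\nu_\theta(dx)=\tanh\{\theta[2\Phi(x)-1]\}\,\Phi(dx).
\]
\end{enumerate}
In each case, the measures $\nu_\theta$ for distinct $\theta$ are linearly independent.
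\end{prop}

Since $N$ in Theorem \ref{thm:criterion} can now be taken as large as we wish, we obtain the first main result.

\begin{theorem}\label{thm:iid}
Consider the signed-rank test, the rank-sum test or the $z$-test, and let $\alpha,\delta,\gamma\in(0,1)$. For all large $n$ and all $m\ge e^{\gamma n}$, there is an exchangeable distribution on $\R^m$ with uncorrelated $N(0,1)$ coordinates such that, when the rows are iid from it, the BH procedure at level $\alpha$ has $\fdr\ge1-\delta$.
\end{theorem}

By letting the three parameters decrease slowly with $n$, one gets $\fdr\to1$ while $\alpha\to0$ and $\ln m=o(n)$.

\section{Testing based on randomization}\label{sec:rand}

\subsection{Outlines}

Now let the units be matched pairs, and let a fair coin select the treated member of each pair. If the treatment has no effect, the treated-minus-control differences are
\begin{equation}\label{eq:rand}
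X_{ij}=\varepsilon_i\,y_{ij},
\end{equation}
where $y=(y_{ij})$ is a fixed array and $\varepsilon$ is uniform on $\{-1,1\}^n$.

For each $t$, the function $\F_m(t)/t$ of $\varepsilon$ has mean at most 1. By \eqref{eq:simes}, our task is to make it large on different parts of the cube for different $t$. Both constructions attach a label to $\varepsilon$ and arrange for $\F_m(t)/t$ to be large at a threshold determined by the label. This is also the pattern of Hommel's extremal $p$-values \cite{Hommel}. The difficulty is that here the test dictates the shape of every rejection region.

\subsection{Construction using ranks}

Suppose that no column of $y$ has zeros or tied absolute values. Let $W_j$ be the sum of the ranks of $|X_{ij}|$ over those $i$ with $X_{ij}<0$. The signed-rank $p$-value is
\[
p_j=2^{-n}\,\#\Bigl\{A\subset\{1,\ldots,n\}:\ \textstyle\sum_{r\in A}r\le W_j\Bigr\}.
\]
Let $q(s)$ be the number of partitions of $s$ into distinct parts, with $q(0)=1$, and let $q_L(s)$ count those whose parts are all at most $L$. Put $G(s)=q(0)+\cdots+q(s)$. Then $p_j\le2^{-n}G(W_j)$.

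Fix integers $\ell\ge2$, $L\ge1$ and $h\ge0$, and put $M=2^\ell$. Take $n=\ell L+h$ pairs, divided into $L$ blocks of size $\ell$ and $h$ extra pairs. Let $g:\Z_M\to\{-1,1\}^\ell$ be a cyclic Gray code, that is, a bijection such that $g(u)$ and $g(u+1)$ always differ in exactly one coordinate. There is one outcome for each element of
\[
V=\Bigl\{v\in\Z_M^L:\ \textstyle\sum_{r=1}^L r\,v_r\equiv0\pmod M\Bigr\}.
\]
The column of $y$ indexed by $v$ is defined as follows.
\begin{enumerate}
\item[1)] Its signs are $g(v_r)$ on block $r$ and $+1$ on the extra pairs.
\item[2)] In block $r$, the entry at which $g(v_r)$ and $g(v_r+1)$ differ has absolute value $r$.
\item[3)] The other entries have absolute values $L+1,\ldots,n$, in any order.
\end{enumerate}
Each block acts as a counter. Reversing the sign of rank $r\le L$ advances counter $r$ by one step, and so adds $r$ to the weighted sum in the definition of $V$. As a result, many outcomes have exactly the same value of $W_j$.

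\begin{prop}\label{prop:rank}
The array has $m=2^{\ell(L-1)}$ columns. Whenever $\varepsilon_i=1$ for all the extra pairs,
\[
S\le\frac{1}{2^hM}\,\max_{0\le s<M}\frac{G(s)}{q_L(s)}.
\]
\end{prop}

\begin{example}\label{ex:small}
Let $\ell=3$, $L=7$ and $h=4$, so that there are 25 pairs and $2^{18}$ outcomes. For $s=0,\ldots,7$, the values of $q_7(s)=q(s)$ are $1,1,1,2,2,3,4,5$, and those of $G(s)$ are $1,2,3,5,7,10,14,19$. The largest ratio is $3.8$, so $S\le3.8/128<0.03$ with probability at least $1/16$. For one-sided tests at level $0.03$, the FDR is thus more than twice the nominal level.
\end{example}

Denote by $\fdr^*(m,\alpha)$ the supremum of the FDR for $m$ signed-rank tests under \eqref{eq:rand}, taken over all $n$ and all arrays without zeros or ties.

\begin{theorem}\label{thm:rank}
There is an absolute constant $C_0$ such that, with $\beta_m=C_0(\ln\ln m)^2/\ln m$, the following hold for all large $m$.
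\begin{enumerate}
\item[1)] There is an array with $n\le\log_2m$ pairs for which the BH procedure has $\fdr=1$ at every level $\alpha\ge\beta_m$.
\item[2)] For all $\alpha\in(0,1)$,
\[
\min\{1,\ \alpha/(2\beta_m)\}\le\fdr^*(m,\alpha)\le\min\{1,\ \alpha H_m\}.
\]
\end{enumerate}
\end{theorem}

The upper bound is that of \cite{BY}. The theorem shows that, to guarantee a given FDR for exact signed-rank tests, the level has to be divided by $(\ln m)^{1-o(1)}$.

\subsection{Construction using signs only}

For binary responses, $y_{ij}\in\{-1,0,1\}$. If a column of $X$ has $k$ nonzero entries, $d$ of which are negative, then the $p$-value of the sign test, or exact McNemar test, is
\[
B_k(d)=2^{-k}\sum_{i\le d}\binom ki.
\]
All nonzero entries now have the same weight, so counters are not available. What can still vary is $k$. An outcome cannot contribute to $\F_m(t)$ until $t$ reaches $2^{-k}$, so $k$ acts as a starting time. We stagger these times so that each outcome is counted at many thresholds. The idea of reusing mass through delays comes from the counterexamples of Ornstein \cite{Ornstein} and Tao \cite{Tao} to $L^1$ ergodic theorems.

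Fix $N$, let $K$ be a large integer, and take $n=2K$. Among the first $K$ pairs choose disjoint blocks $I_1,\ldots,I_N$, not depending on $K$, of sizes $b_i=i\,8^i$. The label $\sigma(v)\in\{0,1\}^N$ of a sign vector $v$ records the parity of its number of negative entries in each block. For $z\in\{0,1\}^N$, put
\[
x(z)=1+\sum_{i=1}^Nz_i8^{-i},\qquad k_z=\lceil Kx(z)\rceil.
\]
Also put $\eta=8^{-N}/2$ and $U=\lfloor\eta K\rfloor$. For each $z$, each $k\in\{k_z+1,\ldots,k_z+U\}$ and each $v\in\{-1,1\}^k$ with $\sigma(v)=z$, include $2^{n-k}$ copies of the column $(v,0,\ldots,0)$. This gives $m=U2^n$ outcomes.

\begin{prop}\label{prop:sign}
Let $s\in\{0,1\}^N$ and $t_s=2^{-Kx(s)}$. Then $\F_m(t_s)$ takes the same value for all $\varepsilon$ with $\sigma(\varepsilon)=s$, and this value satisfies
\[
\liminf_{K\to\infty}\frac{\F_m(t_s)}{t_s}\ \ge\ c\sum_{i:\,s_i=0}\frac1i,
\]
where $c>0$ does not depend on $N$ or $s$.
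\end{prop}

For most labels the sum is about $(\ln N)/2$, which leads to the next result.

\begin{theorem}\label{thm:sign}
Let $\alpha,\delta\in(0,1)$. There is an array with entries in $\{-1,0,1\}$ for which the BH procedure at level $\alpha$, applied to the exact sign test $p$-values, has $\fdr\ge1-\delta$ under \eqref{eq:rand}.
\end{theorem}

\section{Discussion}\label{sec:disc}

Our results rule out a guarantee of the Gaussian type for the classical exact tests. They do not say that the FDR is large in typical applications. Example \ref{ex:small} has moderate size, but to drive the FDR to 1 our constructions need very large $m$ and very small $p$-values. They also depend on the $p$-values being exact. The normal approximation to a Wilcoxon statistic is far more conservative at such thresholds, and the arguments do not apply to it.

Several questions are not settled here. Theorem \ref{thm:rank} leaves a gap of order $(\ln\ln m)^2$, and we have not determined how fast the necessary correction grows with $m$ in Theorems \ref{thm:iid} and \ref{thm:sign}. Binary outcomes under iid sampling are covered by neither approach. Signed measures on a finite set span a space of fixed dimension, which limits the method of Section \ref{sec:iid}, and the parity labels of Section \ref{sec:rand} require a fixed array.

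\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}

\section{Proofs for Section \ref{sec:iid}}

Write $\xi=(\xi_1,\ldots,\xi_n)$ and $Z_n=n^{-1/2}\sum_ie_i\xi_i$. Then $Z_n$ converges in law to a standard normal vector $Z$ in $\R^N$.

\begin{lemma}\label{lem:lr}
Let $\nu$ be a tail direction with thresholds $t_n$, and put $b=\int\psi\,d\nu\in\R^N$. Under \eqref{eq:model}, let $\Lambda_n=P(p_1\le t_n\mid\xi)/t_n$. Then $\Lambda_n-\exp(b^\top Z_n-|b|^2/2)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ have law $P_0(\,\cdot\mid p\le t_n)$, with $X$, $X'$ and $\xi$ independent. By \eqref{eq:model},
\[
\Lambda_n=E\Bigl[\,\prod_i\bigl(1+n^{-1/2}\xi_i^\top\psi(X_i)\bigr)\Bigm|\xi\Bigr].
\]
Define $\tilde\Lambda_n=\prod_i(1+n^{-1/2}e_i\,\xi_i^\top b)$, and put $Y_i=e_i\psi(X_i)$ and $Y_i'=e_i\psi(X_i')$. Since $\xi_i$ has mean 0 and identity covariance, integrating out $\xi$ gives
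\[
E\Lambda_n^2=E\prod_i\Bigl(1+\frac{Y_i^\top Y_i'}{n}\Bigr),\quad
E\Lambda_n\tilde\Lambda_n=E\prod_i\Bigl(1+\frac{Y_i^\top b}{n}\Bigr),\quad
E\tilde\Lambda_n^2=\Bigl(1+\frac{|b|^2}{n}\Bigr)^n.
\]

By Definition \ref{def:tail}, the group averages of $Y_i$ and of $Y_i'$ tend to $b$ in probability. In particular $n^{-1}\sum_iY_i^\top b\to|b|^2$. Next, the law of $X'$ is unchanged by a uniform random permutation within each group. Over such a permutation, $n^{-1}\sum_iY_i^\top Y_i'$ has variance $O(1/n)$, because its terms are bounded and distinct terms have covariance $O(1/n)$. Its mean is the average, over the groups, of the inner product of the two group averages. Hence $n^{-1}\sum_iY_i^\top Y_i'\to|b|^2$ in probability as well.

For uniformly bounded $u_i$, we have $\prod_i(1+u_i/n)=\exp\{n^{-1}\sum_iu_i+O(1/n)\}$. By bounded convergence, all three moments tend to $e^{|b|^2}$, so $E(\Lambda_n-\tilde\Lambda_n)^2\to0$. Finally,
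\[
\ln\tilde\Lambda_n=b^\top Z_n-\frac1{2n}\sum_i(\xi_i^\top b)^2+O(n^{-1/2}).
\]
The claim follows from the law of large numbers and the tightness of $Z_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $a=\sqrt{2\ln(1/\alpha)}$. Bounded Lipschitz functions separate finite signed measures, so the $N+2$ measures in the statement are linearly independent as functionals on them. We can therefore choose bounded Lipschitz $\psi_1,\ldots,\psi_N$ with
\[
\int\psi_l\,d\Phi=\int x\psi_l(x)\,\Phi(dx)=0,\qquad\int\psi_l\,d\nu_k=a\,\mathbf 1\{k=l\}.
\]
The outcomes in \eqref{eq:model} are then uncorrelated.

Let $t_{nk}$ be the thresholds for $\nu_k$, and $\Lambda_{nk}$ the corresponding variables in Lemma \ref{lem:lr}. Given $\xi$, the $p$-values are iid. Since $E\Lambda_{nk}=1$,
\[
E\Bigl[\frac{\F_m(t_{nk})}{t_{nk}}-\Lambda_{nk}\Bigr]^2\le\frac1{m\,t_{nk}}\le e^{-\gamma n}.
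\]
By Lemma \ref{lem:lr}, the ratios $\F_m(t_{nk})/t_{nk}$, $k\le N$, converge jointly in law to $\exp(aZ^{(k)}-a^2/2)$, where $Z^{(k)}$ are the coordinates of $Z$. The $k$th limit exceeds $1/\alpha=e^{a^2/2}$ if and only if $Z^{(k)}>a$. By \eqref{eq:simes},
\[
\liminf_{n\to\infty}P(S\le\alpha)\ge P\Bigl(\max_kZ^{(k)}>a\Bigr)=1-\Phi(a)^N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
1) Take $t_n=1-\Phi(\theta\sqrt n)$, which exceeds $e^{-\gamma n}$ for large $n$ because $\theta^2/2<\gamma$. The event $\{p\le t_n\}$ is $\{\bar X\ge\theta\}$. Given this event, $\bar X\to\theta$ in probability, while the residuals $X_i-\bar X$ keep their unconditional law. Since $\psi$ is Lipschitz, the average of $\psi(X_i)$ tends to $\int\psi(x+\theta)\,\Phi(dx)$. The measures are linearly independent because the functions $e^{\theta x}$ are.

2) For the signed-rank test, let $O_r$ be the $r$th smallest of the $|X_i|$, let $D_r$ be the sign of that observation, and put $c_r=r/n$. For the rank-sum test, let $O_r$ be the $r$th smallest of the $X_i$, let $D_r$ be the value of $e_i$ for that observation, and put $c_r=(2r-n-1)/n$. Both tests reject for large $T=\sum_rc_rD_r$. Under $P_0$, the vector $D$ is independent of $O$. It is uniform on $\{-1,1\}^n$ in the first case, and uniform on the sign vectors with sum 0 in the second.

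Let $Q'$ be the law of independent signs with means $\mu_r=\tanh(\theta c_r)$. Put $Q=Q'$ in the first case and $Q=Q'(\,\cdot\mid\sum_rD_r=0)$ in the second. In both cases
\[
dQ/dP_0=e^{\theta T}/E_0e^{\theta T}.
\]
In the second case $\mu_{n+1-r}=-\mu_r$, so under $Q'$ the sum $\sum_rD_r$ is twice the difference of two iid variables with values in $\{0,\ldots,n/2\}$. It therefore vanishes with probability at least $1/(n+1)$. By Hoeffding's inequality \cite{Hoeffding}, in both cases, for any $w_r\in[-1,1]$ and $\lambda>0$,
\begin{equation}\label{eq:hoeff}
Q\Bigl(\Bigl|\sum_rw_r(D_r-\mu_r)\Bigr|>\lambda\Bigr)\le2(n+1)e^{-\lambda^2/(2n)}.
\end{equation}

Let $\tau_n=\sum_rc_r\mu_r$, $\Gamma_n=\{T\ge\tau_n-n^{2/3}\}$ and $t_n=P_0(\Gamma_n)$. Then $\Gamma_n=\{p\le t_n\}$. By \eqref{eq:hoeff}, $Q(|T-\tau_n|\le n^{2/3})\ge1/2$ for large $n$. Since $E_0T=0$, Jensen's inequality gives $E_0e^{\theta T}\ge1$. Together with $T\le n$, this yields $t_n\ge e^{-\theta n}/2\ge e^{-\gamma n}$ for large $n$. Moreover, for any event $A$ determined by $D$,
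\[
P_0(A\mid\Gamma_n)=\frac{E_Q[e^{-\theta T};\,A\cap\Gamma_n]}{E_Q[e^{-\theta T};\,\Gamma_n]}\le2e^{2\theta n^{2/3}}Q(A).
\]
Apply \eqref{eq:hoeff} with $\lambda$ an arbitrarily small multiple of $n$. It follows that, given $\Gamma_n$,
\begin{equation}\label{eq:gibbs}
\frac1n\sum_rw_r(D_r-\mu_r)\to0\quad\text{in probability,}
\end{equation}
uniformly over $w_r\in[-1,1]$. Given $\Gamma_n$, the vector $O$ is still independent of $D$ and has its unconditional law. Hence $w_r$ in \eqref{eq:gibbs} may be uniformly bounded functions of $O$. Also, by the Glivenko--Cantelli theorem, $\max_r|c_r-[2\Phi(O_r)-1]|\to0$ in probability.

For the rank-sum test, the two group averages of $e_i\psi(X_i)$ are
\[
\frac1n\sum_rD_r\psi(O_r)\pm\frac1n\sum_r\psi(O_r).
\]
For the signed-rank test, with $\psi_o$ and $\psi_e$ the odd and even parts of $\psi$, the average is
\[
\frac1n\sum_rD_r\psi_o(O_r)+\frac1n\sum_r\psi_e(O_r).
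\]
In each expression the second term tends to $\int\psi\,d\Phi=0$. In the first term, $D_r$ may be replaced with $\mu_r$, and then with $\tanh\{\theta[2\Phi(O_r)-1]\}$, at a cost that tends to 0 in probability. By the law of large numbers, the limit is $\int\psi\,d\nu_\theta$. In the signed-rank case this uses the fact that $d\nu_\theta/d\Phi$ is odd.

Finally, a linear relation among the functions $\tanh(\theta u)$ on $(-1,1)$ extends to complex $u$. The function with the largest $\theta$ in the relation has a pole at $\mathrm i\pi/(2\theta)$, where the others are analytic. So no nontrivial relation exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Choose $N$ with $\Phi(\sqrt{2\ln(1/\alpha)})^N<\delta$. By Proposition \ref{prop:tail}, the tail directions at rate $\gamma/2$ span an infinite-dimensional space. Hence $N$ of them are linearly independent modulo the span of $\Phi(dx)$ and $x\Phi(dx)$. Apply Theorem \ref{thm:criterion}. Its conclusion holds along every sequence $m_n\ge e^{\gamma n}$, and thus uniformly in $m\ge e^{\gamma n}$.
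\end{proof}

\section{Proofs for Section \ref{sec:rand}}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
In the congruence defining $V$, the entry $v_1$ is determined by the others. So $m=M^{L-1}=2^{n-h}/M$.

Suppose $\varepsilon_i=1$ on the extra pairs. Let $u\in\Z_M^L$ be such that $\varepsilon$ equals $g(u_r)$ on block $r$, and let $s\in\{0,\ldots,M-1\}$ be the residue of $\sum_rr\,u_r$. For any $A\subset\{1,\ldots,L\}$ with $\sum_{r\in A}r=s$, the vector $v=u-\mathbf 1_A$ lies in $V$. The signs of its column agree with $\varepsilon$ on the extra pairs and on the blocks $r\notin A$. On a block $r\in A$ we have $u_r=v_r+1$, so they disagree with $\varepsilon$ only at the entry of rank $r$. Hence this outcome has $W=s$.

Different sets $A$ give different $v$. Thus at least $q_L(s)$ of the $p$-values are at most $2^{-n}G(s)$, and by \eqref{eq:simes}, $S\le m2^{-n}G(s)/q_L(s)$.
\end{proof}

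To prove Theorem \ref{thm:rank}, we use the classical formula
\[
q(s)\sim\frac{e^{\kappa\sqrt s}}{4\cdot3^{1/4}s^{3/4}}\quad\text{as }s\to\infty,\qquad\kappa=\pi/\sqrt3;
\]
see \cite{Hua}. Since $q(s)\ge1$, it implies $q(s)\asymp(s+1)^{-3/4}e^{\kappa\sqrt s}$ for all $s\ge0$.

\begin{lemma}\label{lem:part}
There is an absolute constant $C_1$ such that, if $M=2^\ell$ and $L=\lceil C_1\ell\sqrt M\rceil$, then $G(s)\le C\sqrt M\,q_L(s)$ for all $0\le s<M$.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. For $s\ge1$ and $0\le r\le s$, we have $\sqrt s-\sqrt{s-r}\ge r/(2\sqrt s)$, so
\[
\frac{q(s-r)}{q(s)}\le C\Bigl(\frac{s+1}{s-r+1}\Bigr)^{3/4}e^{-\kappa r/(2\sqrt s)}.
\]
If $r\le s/2$, the middle factor is at most 2. If $r>s/2$, it is at most $(s+1)^{3/4}\le Ce^{\kappa\sqrt s/8}\le Ce^{\kappa r/(4\sqrt s)}$. Therefore $q(s-r)\le Cq(s)e^{-\kappa r/(4\sqrt M)}$, and for any integer $r_0\ge0$,
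\begin{equation}\label{eq:part}
\sum_{r_0\le r\le s}q(s-r)\le C\sqrt M\,e^{-\kappa r_0/(4\sqrt M)}\,q(s).
\end{equation}
With $r_0=0$, this gives $G(s)\le C\sqrt Mq(s)$. At most $q(s-r)$ partitions of $s$ into distinct parts contain the part $r$. So \eqref{eq:part} with $r_0=L$ gives
\[
q(s)-q_L(s)\le C2^{\ell/2}e^{-\kappa C_1\ell/4}q(s).
\]
If $C_1$ is large enough, this is at most $q(s)/2$ for all $\ell\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
With $L$ as in Lemma \ref{lem:part}, we have $\ell L\asymp\ell^22^{\ell/2}$. Given a large $m$, take the largest $\ell$ with $\ell L\le\log_2m$. Then $\ell^22^{\ell/2}\asymp\ln m$, so $\sqrt M\asymp\ln m/(\ln\ln m)^2$.

The array in Proposition \ref{prop:rank} has $m_0\le m$ columns. Repeat each of them at least $\lfloor m/m_0\rfloor$ times to get exactly $m$ columns. The empirical distribution function of the $p$-values is at worst halved, so $S$ at most doubles. By Proposition \ref{prop:rank} and Lemma \ref{lem:part}, for a suitable $C_0$,
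\[
P(S\le2^{-h}\beta_m)\ge2^{-h}.
\]
Taking $h=0$ proves 1), and also the lower bound in 2) for $\alpha\ge\beta_m$. For $\alpha<\beta_m$, take the least $h$ with $2^{-h}\beta_m\le\alpha$. Then $\fdr\ge2^{-h}\ge\alpha/(2\beta_m)$. The upper bound in 2) holds for any valid $p$-values \cite[Theorem 1.3]{BY}.
\end{proof}

For the sign test, let $H(\rho)=-\rho\log_2\rho-(1-\rho)\log_2(1-\rho)$. We use two standard facts. On $(0,1/2]$, $H(\rho)\asymp\rho\ln(1/\rho)$. For each $\rho\in(0,1/2)$,
\begin{equation}\label{eq:ld}
B_k(\lfloor\rho k\rfloor)=2^{-k[1-H(\rho)]+o(k)}\quad\text{as }k\to\infty.
\end{equation}
The next lemma controls the loss caused by the discreteness of the $p$-values.

\begin{lemma}\label{lem:grid}
Let $t\in(0,1)$. For $k$ with $2^{-k}\le t$, let $d(k)$ be the largest $d$ with $B_k(d)\le t$. If $2^{-k_0}\le t$ and $k_1>k_0$, then $B_k(d(k))>t/2$ for at least $d(k_1)-d(k_0)$ integers $k\in(k_0,k_1]$.
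\end{lemma}

\begin{proof}
Since $B_k(d)\le B_{k-1}(d)\le B_k(d+1)$, the difference $d(k)-d(k-1)$ is 0 or 1. When it is 1, we have $B_{k-1}(d(k))>t$, and hence $B_k(d(k))\ge B_{k-1}(d(k))/2>t/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Write $t=t_s$ and $x=x(s)$, and define $d(k)$ as in Lemma \ref{lem:grid}. Let $A_k$ be uniform among the subsets of $\{1,\ldots,k\}$ of size at most $d(k)$. Let $\pi_k$ be the law of the vector of parities of $|A_k\cap I_1|,\ldots,|A_k\cap I_N|$.

Suppose $\sigma(\varepsilon)=s$. A vector $v\in\{-1,1\}^k$ is determined by the set of coordinates at which it differs from $\varepsilon$. Its $p$-value is at most $t$ if and only if this set has size at most $d(k)$. Its label is $z$ if and only if the set has parity vector $z\oplus s$, where $\oplus$ is addition modulo 2. Counting the outcomes gives
\begin{equation}\label{eq:count}
\frac{\F_m(t)}{t}=\sum_z\frac1U\sum_{k=k_z+1}^{k_z+U}\frac{B_k(d(k))}{t}\,\pi_k(z\oplus s),
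\end{equation}
where terms with $2^{-k}>t$ are read as 0. In particular, $\F_m(t)$ depends on $\varepsilon$ only through $s$.

For each $i$ with $s_i=0$, let $\mathcal Z_i$ be the set of $z$ with $z_i=1$ and $z_l=s_l$ for all $l<i$. These sets are disjoint, and $|\mathcal Z_i|=2^{N-i}$. It suffices to show that, in the limit, each $z\in\mathcal Z_i$ contributes at least $c2^{i-N}/i$ to \eqref{eq:count}.

Fix such a $z$. For $u\in[x(z),x(z)+\eta]$, we have $1\le u\le2$ and $8^{-i}/2\le u-x\le2\cdot8^{-i}$. Define $\rho(u)\in(0,1/2)$ by $H(\rho(u))=1-x/u$. Then $H(\rho(u))\asymp8^{-i}$, which gives
\begin{equation}\label{eq:rho}
\rho(u)\asymp8^{-i}/i=1/b_i.
\end{equation}
Suppose $K\to\infty$ and $k/K\to u$. By \eqref{eq:ld}, $d(k)/k\to\rho(u)$, and $|A_k|/k\to\rho(u)$ in probability. Given its size, $A_k$ is uniform. Hence the indicators that the finitely many elements of $I_1\cup\cdots\cup I_N$ lie in $A_k$ converge in law to iid Bernoulli variables with mean $\rho=\rho(u)$.

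We bound the limiting probability of the parity vector $z\oplus s$. Its first $i-1$ entries are 0. Since $b_1+\cdots+b_{i-1}\le b_i$, the first $i-1$ blocks are all even with probability at least $(1-\rho)^{b_i}\ge c$. For $l\ge i$, either parity of block $l$ has probability at least
\[
\tfrac12\bigl[1-(1-2\rho)^{b_l}\bigr]\ge\tfrac12\bigl[1-\exp(-c\,8^{l-i})\bigr],
\]
by \eqref{eq:rho}. The product of the last brackets over $l\ge i$ is bounded below by an absolute constant. Since $u$ ranges over a compact interval, it follows that
\begin{equation}\label{eq:pi}
\liminf_{K\to\infty}\ \min_{k_z<k\le k_z+U}\pi_k(z\oplus s)\ge c\,2^{i-N}.
\end{equation}

It remains to bound the factors $B_k(d(k))/t$. Put $J(u)=u\rho(u)$. Since $0<H'(\rho)\le\log_2(1/\rho)$, \eqref{eq:rho} gives
\[
J'(u)\ge u\rho'(u)=\frac{x}{uH'(\rho(u))}\ge\frac ci.
\]
Also $d(k_z+U)-d(k_z)=K[J(x(z)+\eta)-J(x(z))]+o(K)$. By Lemma \ref{lem:grid},
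\[
\liminf_{K\to\infty}\frac1U\sum_{k=k_z+1}^{k_z+U}\frac{B_k(d(k))}{t}\ge\frac{J(x(z)+\eta)-J(x(z))}{2\eta}\ge\frac ci.
\]
Together with \eqref{eq:pi}, this gives the required contribution of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
The label $s=\sigma(\varepsilon)$ is uniform on $\{0,1\}^N$. So $\sum_{i:\,s_i=0}1/i$ has mean $H_N/2$ and variance less than $1/2$. Let $c$ be the constant in Proposition \ref{prop:sign}. By Chebyshev's inequality, we can fix $N$ so that the sum exceeds $2/(c\alpha)$ with probability at least $1-\delta$. There are finitely many labels, so for large $K$ every label with this property has $\F_m(t_s)/t_s\ge1/\alpha$. By \eqref{eq:simes}, $P(S\le\alpha)\ge1-\delta$.
\end{proof}

\end{document}
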